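\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}

\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\begin{document}

\begin{center}
{\Large\bf Bounding the Faces of Space-Fillers\\[3pt] without Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A space-filler is a convex polyhedron whose congruent copies tile $\R^3$.
Delone bounded the number of its faces when the symmetry group of the
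tiling is transitive on the tiles. We prove that if the tiles occur in at
most $h$ orientations, then the number of faces is bounded by a polynomial
in $h$. The tiling need not be periodic or face-to-face, and the same bound
holds for tilings by translates of any $h$ convex polyhedra. For
face-to-face tilings by one polyhedron, it is enough to count the relative
orientations of adjacent tiles. The proofs rest on a walk of three steps
whose first and last tiles are forced to overlap.
\end{abstract}

\noindent\textbf{2020 AMS Classification:} 52C22 52B10 05B45

\section{Introduction}

A space-filler is a convex polyhedron that can cover $\R^3$ by congruent
copies with disjoint interiors. In the plane, the study of convex tilers
starts from the fact that they have at most six edges, see
Reinhardt~\cite{Rei18}. This fact underlies their complete list, finished by
Rao~\cite{Rao17}, as well as Wang's determination of the polyhedra all of
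whose cross-sections are tilers~\cite{Wang11a,Wang11b}. Whether the number of
faces of a space-filler is bounded is a long-standing problem that grew out
of Hilbert's eighteenth problem; see Gr\"unbaum and Shephard~\cite{GS80}, and
Schmitt and Ziegler~\cite{SZ11}. The largest known number is~$38$, found by
Engel~\cite{Eng81}.

A tiling is {\em face-to-face} if each face of a tile is a face of another
tile. Two tiles have the same {\em aspect} if they are translates of each
other. A space-filler that tiles with one aspect has at most $14$ faces, by
the work of Minkowski~\cite{Min97}, Venkov~\cite{Ven54} and
McMullen~\cite{McM80}. For several aspects, the basic result is the following
theorem of Delone~\cite{Del61}.

\begin{thm}\label{thm-Delone}
If a face-to-face tiling of $\R^3$ by convex polyhedra has $h$ aspects, and
its symmetry group is transitive on the tiles, then each tile has at most
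$8h+6$ faces.
\end{thm}

Related bounds were obtained by Tarasov~\cite{Tar97}, by Dolbilin, Dress and
Huson~\cite{DDH98} for periodic tilings with a given number of orbits of
tiles, and by Sabariego and Santos~\cite{SS07} for Voronoi cells. All of them
use a crystallographic group with boundedly many orbits of tiles. Without
such a group, Delone's comparison of neighbours modulo twice a lattice is not
available. Nor can one count neighbours by volume: in a pile of long boxes
laid crosswise, there are only two aspects, but a box may have arbitrarily
many neighbours. To our knowledge, no bound for arbitrary tilings was known
even for $h=2$.

We remove both hypotheses from Theorem~\ref{thm-Delone}, at the price of a
larger polynomial. We show that in {\em every} tiling of $\R^3$ by convex
polyhedra with at most $h$ aspects, each tile has at most
\[
(12000\,h)^{2562}
\]
faces (Theorem~\ref{main}). The tiles need not be congruent. Thus, for each
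$h$, only finitely many combinatorial types of polyhedra fill space with $h$
aspects. For face-to-face tilings by congruent polyhedra we also allow
infinitely many aspects, and bound the number of faces in terms of the number
of relative orientations of adjacent tiles (Theorem~\ref{thm-relative}). We
have not tried to optimize the constants. We do not settle the problem with
no restriction on the orientations.

The argument has a combinatorial half and a geometric half. Suppose that
translates of $A$ and of $B$ meet along many different faces. For any order
on these faces, we find a walk through four tiles, of shapes $A,B,A,B$, that
crosses three of the faces in increasing order. We then show that, for a
suitable subfamily of the faces and a suitable order, the first and last tiles
of any such walk overlap. The first half adapts the search for increasing
paths in edge-ordered graphs, which goes back to Graham and
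Kleitman~\cite{GK73}; forbidden ordered patterns were applied to convex
polygons by F\"uredi~\cite{Fur90}. The second half uses the symmetric regions
introduced by Macbeath~\cite{Mac52}.

Section~2 sets up a measure on the contacts between tiles. Section~3
constructs the three-step walk and gives the criterion for overlap. In
Section~4 we combine the two and derive the bounds on the number of faces.

\section{Preliminary}

We first fix the notation. A polyhedron is always convex, compact and
three-dimensional, and a face is always two-dimensional. The area of a planar
set $F$ is written $|F|$. For a compact set $X$ and a linear functional $p$,
put
\[
DX=X-X,\qquad w_p(X)=\max_X p-\min_X p.
\]
We use three standard facts.
\begin{itemize}
\item[(F1)] A convex polygon $F$ with centroid $c$ satisfies
$c-F\subseteq2(F-c)$, and hence $DF\subseteq3(F-c)$.
\item[(F2)] A sequence of $n$ real numbers has a weakly monotone subsequence
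with at least $\sqrt n$ terms (Erd\H os and Szekeres~\cite{ES35}).
\item[(F3)] Among $n$ compact intervals, either at least $\sqrt n$ are
pairwise disjoint, or at least $\sqrt n$ have a common point.
\end{itemize}

Fix two polyhedra $A$ and $B$, and let
\[
K=A-B.
\]
The translates $A+x$ and $B+y$ have a common interior point if and only if
$y-x\in\inte K$. A unit vector $u$ is called a {\em label} if $A$ has a face
$F_u$ with outer normal $u$ and $B$ has a face $G_u$ with outer normal $-u$.
In this case
\[
S_u=F_u-G_u
\]
is the face of $K$ with outer normal $u$.

Let $\T$ be a family of polyhedra with pairwise disjoint interiors, called
tiles. Suppose that they carry weights $\omega(T)>0$ with finite sum. Let
$\A$ and $\B$ be nonempty subfamilies of $\T$, not necessarily disjoint, with
total weights $W_A$ and $W_B$. Suppose that each $T\in\A$ and each $T'\in\B$
is given in the form
\[
T=L(A+x),\qquad T'=L'(B+y),
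\]
where $L$ and $L'$ are orthogonal maps, called {\em frames}. A tile in both
subfamilies is given in both forms. We call all these data a {\em system}.
For the proof of Theorem~\ref{main}, every frame may be taken to be the
identity.

A {\em contact} with label $u$ is a quadruple $(T,T',a,b)$ such that
$T=L(A+x)\in\A$ and $T'=L(B+y)\in\B$ have the same frame, the points $a$ and
$b$ lie in the relative interiors of $F_u$ and $G_u$ respectively, and
\[
x+a=y+b.
\]
We call $T$ its {\em $A$-tile}, $T'$ its {\em $B$-tile}, and
\[
t=a-b=y-x\in S_u
\]
its {\em vector}. All contacts between two given tiles $T$ and $T'$ have the
same label, and they are parametrized by the point $a$. We measure them by the
area in $a$ multiplied by $\min\{\omega(T),\omega(T')\}$. Summing over all
pairs of tiles gives a measure $\sigma_u$ on the contacts with label $u$. Its
total mass is denoted by $\|\sigma_u\|$.

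Two different contacts with the same $A$-tile cannot have the same point $a$,
since their $B$-tiles would overlap. The same is true with $A$ and $B$
interchanged. Hence, for measurable sets $X\subseteq F_u$ and
$Y\subseteq G_u$,
\begin{equation}\label{marginal}
\begin{aligned}
\sigma_u\{\text{contacts with $A$-tile $T$ and $a\in X$}\}&\le\omega(T)\,|X|,\\
\sigma_u\{\text{contacts with $B$-tile $T'$ and $b\in Y$}\}&\le\omega(T')\,|Y|.
\end{aligned}
\end{equation}

Let $0<\e\le1$. We say that the label $u$ is {\em $\e$-heavy}, or simply
heavy, if
\begin{equation}\label{heavy}
\|\sigma_u\|\ge\e\cdot\max\bigl\{W_A\,|F_u|,\ W_B\,|G_u|\bigr\}.
\end{equation}
These notions are symmetric under interchanging $A$ and $B$ and replacing $u$
by $-u$. From now on, put
\[
\kappa=\frac{\e}{24},\qquad
\eta=\frac{\kappa}{200},\qquad
Q=\frac2\e\Bigl(\frac5\eta\Bigr)^4.
\]

If the tiling is not face-to-face, a label does not determine the vector of a
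contact. The next lemma confines the contacts to small parts of the two faces,
away from their boundaries.

\begin{lem}\label{lem-cell}
For each heavy label $u$, there are compact convex sets $U_u\subseteq F_u$ and
$V_u\subseteq G_u$, and a probability measure $\mu_u$ on the contacts with
label $u$, $a\in U_u$ and $b\in V_u$, such that
\begin{itemize}
\item[(i)] $U_u+\kappa DF_u\subseteq F_u$ and $V_u+\kappa DG_u\subseteq G_u$;
\item[(ii)] $DU_u\subseteq\eta DF_u$ and $DV_u\subseteq\eta DG_u$;
\item[(iii)] the contacts with a given $A$-tile $T$ have $\mu_u$-measure at
most $Q\omega(T)/W_A$, and those with a given $B$-tile $T'$ have
$\mu_u$-measure at most $Q\omega(T')/W_B$.
\end{itemize}
\end{lem}

\pf Let $F'$ be obtained by shrinking $F_u$ about its centroid by the factor
$1-3\kappa$, and define $G'$ from $G_u$ likewise. By (F1), we have
$F'+\kappa DF_u\subseteq F_u$. Moreover, $|F_u\setminus F'|\le6\kappa|F_u|$.
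By \eqref{marginal} and \eqref{heavy}, the contacts with $a\notin F'$ have
mass at most
\[
6\kappa W_A|F_u|\le\|\sigma_u\|/4.
\]
The same estimates hold for $G'$. So the contacts with $a\in F'$ and $b\in G'$
carry at least half of $\sigma_u$.

In the planar norm with unit ball $DF_u$, take a maximal subset of $F'$ whose
mutual distances exceed $\eta/2$. The balls of radius $\eta/4$ about its
points are disjoint and lie in a ball of radius $1+\eta/4$. Thus it has at
most $(1+4/\eta)^2\le(5/\eta)^2$ points. The closed balls of radius $\eta/2$
about these points cover $F'$. Therefore $F'$ is a union of at most
$(5/\eta)^2$ compact convex sets $U$ with $DU\subseteq\eta DF_u$. Cover $G'$
in the same way. For some pair $(U_u,V_u)$ of these sets, the contacts with
$a\in U_u$ and $b\in V_u$ have mass at least
\[
\frac{\|\sigma_u\|}{2(5/\eta)^4}\ge\frac1Q\max\bigl\{W_A|F_u|,\ W_B|G_u|\bigr\}.
\]
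Let $\mu_u$ be the normalized restriction of $\sigma_u$ to these contacts.
Then (iii) follows from \eqref{marginal}.
\qed

We fix these sets and measures. A contact is called {\em admissible} if its
label $u$ is heavy, $a\in U_u$ and $b\in V_u$. A comparison of volumes shows
that the sets $U_u$ cannot be crowded together on the scale of $B$.

\begin{lem}\label{lem-volume}
There are nonzero linear functionals $p_1,p_2,p_3$ with the following
property. Let $\U$ be a set of heavy labels such that, for each $s$, the sets
$p_s(U_u)$ with $u\in\U$ lie in one interval of length $10\,w_{p_s}(B)$. Then
$\U$ has at most $10^5Q$ elements.
\end{lem}

\pf Let $v_0v_1v_2v_3$ be a tetrahedron of largest volume in $B$, and let
$p_1,p_2,p_3$ be the coordinates with respect to the basis $v_s-v_0$. By
maximality, $|p_s(b-v_0)|\le1$ for $b\in B$, so $w_{p_s}(B)\le2$. The unit
box in these coordinates has volume at most $6\vol B$.

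Fix $T=L(A+x)\in\A$, and consider an admissible contact $(T,L(B+y),a,b)$ with
label in $\U$. Since
\[
B+y\subseteq x+a+DB,
\]
all such translates $B+y$ lie in one box whose sides are
$12\,w_{p_s}(B)\le24$ in our coordinates. This box has volume at most
$6\cdot24^3\vol B<10^5\vol B$. The translates have disjoint interiors, so
fewer than $10^5$ labels of $\U$ occur in admissible contacts with $A$-tile
$T$. By Lemma~\ref{lem-cell}\,(iii),
\[
\#\,\U=\sum_{T\in\A}\sum_{u\in\U}
\mu_u\{\text{contacts with $A$-tile $T$}\}
\le\sum_{T\in\A}10^5\,\frac{Q\omega(T)}{W_A}=10^5Q,
\]
as required.
\qed

\section{The three-step walk}

We begin this section by finding three consecutive contacts whose labels
increase in a prescribed order. We then give a criterion for the end tiles of
such a walk to overlap, and show how to select labels that fit the criterion.

\begin{lem}\label{lem-walk}
Suppose that $A$ is not a translate of $B$. Let $u_1,\ldots,u_m$ be distinct
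heavy labels, where $m>2Q$. Then there are indices $i<j<k$ and admissible
contacts with labels $u_i,u_j,u_k$ whose vectors $t_1,t_2,t_3$ satisfy
\[
t_1-t_2+t_3\notin\inte K.
\]
\end{lem}

\pf Consider only the admissible contacts with labels $u_1,\ldots,u_m$, and
give them the measure $\mu_{u_1}+\cdots+\mu_{u_m}$, of total mass $m$. Discard
a contact if its label has the least index among the contacts with the same
$B$-tile. For a given $B$-tile $T'$, the discarded contacts all have one
label. By Lemma~\ref{lem-cell}\,(iii), their mass is at most
$Q\omega(T')/W_B$. So the total mass discarded is at most $Q$. Simultaneously,
discard a contact if its label has the greatest index among the contacts with
the same $A$-tile. This costs mass at most $Q$ as well.

Since $m>2Q$, some contact remains. Let its label be $u_j$, and its tiles be
$L(A+x')$ and $L(B+y)$. Its $B$-tile has a contact with a tile $L(A+x)$ whose
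label is $u_i$ with $i<j$. Its $A$-tile has a contact with a tile $L(B+y')$
whose label is $u_k$ with $k>j$. We obtain the walk
\[
L(A+x),\quad L(B+y),\quad L(A+x'),\quad L(B+y'),
\]
with vectors $t_1=y-x$, $t_2=y-x'$ and $t_3=y'-x'$. The first and last tiles
are distinct, because $A$ is not a translate of $B$. Hence their interiors are
disjoint, and $t_1-t_2+t_3=y'-x$ is not in $\inte K$.
\qed

To state the criterion, we need a robust form of betweenness. Let $C$ be a
polyhedron, $p$ a linear functional, and $\beta>0$. For $c_1,c_2,c_3\in C$, we
say that $c_2$ is {\em $(p,\beta)$-between} $c_1$ and $c_3$ in $C$ if one of
the following conditions holds.
\begin{itemize}
\item[(a)] The number $p(c_2)$ lies between $p(c_1)$ and $p(c_3)$, at distance
at least $3\beta$ from each.
\item[(b)] There are $s\in\{1,3\}$ and a vector $\delta$ such that
$c_s\pm\delta\in C$ and
\[
p(\delta)\ge20\Bigl(\max_{i=1,3}|p(c_i)-p(c_2)|+3\beta\Bigr).
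\]
\end{itemize}
Condition (b) is meant for faces that are long in the direction measured by
$p$. For a nonzero vector $e$, define the {\em depth} below a point $t\in K$
by
\begin{equation}\label{depth}
\tau(t)=\max\{s\ge0\,\colon\ t-se\in K\}.
\end{equation}
The function $\tau$ is nonnegative and concave on $K$.

\begin{lem}\label{lem-overlap}
Let $p$ and $g$ be nonzero linear functionals, and put
\[
\beta=w_p(B),\qquad\alpha=w_g(A).
\]
Let $e\ne0$ satisfy $p(e)=g(e)=0$, and define $\tau$ by \eqref{depth}. For
$i=1,2,3$, let $a_i\in A$ and $b_i\in B$ be such that $t_i=a_i-b_i$ lies in
the relative interior of a face $S_{u_i}$. Suppose that $u_1\ne u_3$, that
$\langle u_2,e\rangle\ge0$, and that
\begin{itemize}
\item[(i)] $a_2$ is $(p,\beta)$-between $a_1$ and $a_3$ in $A$;
\item[(ii)] $b_2$ is $(g,\alpha)$-between $b_1$ and $b_3$ in $B$;
\item[(iii)] $\tau(t_2)\le\frac9{10}\bigl(\tau(t_1)+\tau(t_3)\bigr)$.
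\end{itemize}
Then $t_1-t_2+t_3\in\inte K$.
\end{lem}

\pf For $0\le\theta\le9/10$ and $i=1,3$, put
\[
t_i^\theta=t_i-\theta\,\tau(t_i)\,e,\qquad
M^\theta=K\cap\bigl(t_1^\theta+t_3^\theta-K\bigr).
\]
We claim that
\begin{equation}\label{claim}
\text{the line $t_2+\R e$ meets $\inte M^\theta$.}
\end{equation}

For $i=1,3$, write $t_i-\tau(t_i)e=a_i^*-b_i^*$ with $a_i^*\in A$ and
$b_i^*\in B$, and set
\[
a_i^\theta=(1-\theta)a_i+\theta a_i^*,\qquad
b_i^\theta=(1-\theta)b_i+\theta b_i^*.
\]
Then $t_i^\theta=a_i^\theta-b_i^\theta$. Since $p(e)=0$, we have
$p(a_i^*-a_i)=p(b_i^*-b_i)$, and similarly for $g$. Consequently,
\begin{equation}\label{drift}
|p(a_i^\theta)-p(a_i)|\le\beta,\qquad
|g(b_i^\theta)-g(b_i)|\le\alpha.
\end{equation}
Consider the convex sets
\[
M_A=A\cap\bigl(a_1^\theta+a_3^\theta-A\bigr),\qquad
M_B=B\cap\bigl(b_1^\theta+b_3^\theta-B\bigr).
\]
It is immediate that $M_A-M_B\subseteq M^\theta$.

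We show that $p(M_A)$ contains both numbers $p(a_2)\pm2\beta$. If (a) holds,
this follows from \eqref{drift}, since $M_A$ contains the segment
$a_1^\theta a_3^\theta$. If (b) holds, then
$a_s^\theta\pm(1-\theta)\delta\in A$, and so $a_s^\theta\pm\delta/10\in A$.
Writing $c=(a_1^\theta+a_3^\theta)/2$, we find that $M_A$ contains the segment
with endpoints $c\pm\delta/20$. By \eqref{drift} and (b),
\[
|p(c)-p(a_2)|+2\beta\le\max_{i=1,3}|p(a_i)-p(a_2)|+3\beta\le p(\delta)/20,
\]
which gives the assertion. In the same way, $g(M_B)$ contains both numbers
$g(b_2)\pm2\alpha$. So we can choose $a^\pm\in M_A$ and $b^\pm\in M_B$ with
\[
p(a^\pm)=p(a_2)\pm2\beta,\qquad g(b^\pm)=g(b_2)\mp2\alpha.
\]

Let $\pi=(p,g)\colon\R^3\to\R^2$. Recall that $p$ varies by $\beta$ on $B$,
and $g$ varies by $\alpha$ on $A$. Hence the images under $\pi$ of the four
points
\[
a^+-b^+,\quad a^+-b^-,\quad a^--b^+,\quad a^--b^-
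\]
of $M^\theta$ lie one in each of the four open quadrants with origin
$\pi(t_2)$. It follows that $\pi(t_2)$ is an interior point of
$\pi(M^\theta)$. In particular $\pi$ is onto, and its kernel is the line
$\R e$.

The point $(t_1+t_3)/2$ is interior to $K$, because $t_1$ and $t_3$ lie in the
relative interiors of different faces. The point $(t_1^\theta+t_3^\theta)/2$
is a convex combination of it, with weight $1-\theta>0$, and a point of $K$.
So this point is interior to $K$, and therefore to $M^\theta$. For a convex
set with nonempty interior, $\pi(\inte M^\theta)=\inte\pi(M^\theta)$. This
establishes \eqref{claim}.

Put $t^*=t_1-t_2+t_3$. Applying \eqref{claim} with $\theta=0$, we obtain a
point $z=t_2-se\in\inte M^0$. Since $z\in\inte K$, we have
$\langle u_2,z\rangle<\langle u_2,t_2\rangle$. As $\langle u_2,e\rangle\ge0$,
this forces $s>0$, and in particular $\tau(t_2)>0$. By the symmetry of $M^0$,
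\begin{equation}\label{above}
t^*+se=t_1+t_3-z\in\inte K.
\end{equation}
Next, by (iii), we can choose $\theta\le9/10$ such that
\[
\theta\bigl(\tau(t_1)+\tau(t_3)\bigr)=\tau(t_2).
\]
Now \eqref{claim} gives a point $z'=t_2-s'e\in\inte M^\theta$, and
$s'\le\tau(t_2)$ by \eqref{depth}. By the symmetry of $M^\theta$,
\begin{equation}\label{below}
t^*-\bigl(\tau(t_2)-s'\bigr)e=t_1^\theta+t_3^\theta-z'\in\inte K.
\end{equation}
The point $t^*$ lies on the segment joining the points in \eqref{above} and
\eqref{below}. Hence $t^*\in\inte K$.
\qed

The following lemma produces the functional $p$. Its symmetric version, with
$A,U_u$ and $B,V_u$ interchanged, produces $g$.

\begin{lem}\label{lem-select}
Let $\U$ be a set of $n$ heavy labels, where $n^{1/8}/4>10^5Q$. Then there
are a linear functional $p$ with $w_p(A)>w_p(B)>0$, a subset $\U'\subseteq\U$
with at least $n^{1/8}/4$ elements, and a function $\lambda\colon\U'\to\R$
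with the following property. If $u_1,u_2,u_3\in\U'$ are distinct and
$\lambda(u_2)$ lies weakly between $\lambda(u_1)$ and $\lambda(u_3)$, then for
all $a_i\in U_{u_i}$, the point $a_2$ is $(p,w_p(B))$-between $a_1$ and $a_3$
in $A$.
\end{lem}

\pf We try the functionals $p_1,p_2,p_3$ of Lemma~\ref{lem-volume} in turn,
starting with the whole set $\U$. Suppose that $n'$ labels remain, and that we
are trying $p=p_s$. Put
\[
\beta=w_p(B),\qquad
\ell_u=w_p(F_u),\qquad
J_u=p(U_u)+[-2\beta,2\beta].
\]
By Lemma~\ref{lem-cell}\,(ii), the interval $p(U_u)$ has length at most
$\eta\ell_u$. By (F3), one of the following three cases occurs.

{\em Case 1.} At least $\sqrt{n'}$ of the intervals $J_u$ are pairwise
disjoint. Let $\U'$ consist of their labels, and let $\lambda(u)$ be the
midpoint of $J_u$. The intervals $p(U_u)$ are more than $4\beta$ apart. So
condition (a) holds, and $w_p(A)>\beta$.

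{\em Case 2.} At least $\sqrt{n'}/2$ of the intervals $J_u$ have a common
point and satisfy $\eta\ell_u\ge\beta$. Let $\U'$ consist of their labels, and
let $\lambda(u)=\ell_u$. Clearly $w_p(A)>\beta$. Given $u_1,u_2,u_3$ as in the
statement, let $\ell=\max\{\ell_{u_1},\ell_{u_3}\}$, so that
$\ell_{u_2}\le\ell$. For $i=1,3$, we have
\[
|p(a_i)-p(a_2)|+3\beta\le2\eta\ell+7\beta\le9\eta\ell.
\]
Let $u\in\{u_1,u_3\}$ be a label with $\ell_u=\ell$, and choose
$\delta\in\kappa DF_u$ with $p(\delta)=\kappa\ell=200\eta\ell$. By
Lemma~\ref{lem-cell}\,(i), the vector $\delta$ satisfies condition (b).

{\em Case 3.} At least $\sqrt{n'}/2$ of the intervals $J_u$ have a common
point and satisfy $\eta\ell_u<\beta$. Each of them has length less than
$5\beta$, so they all lie in one interval of length $10\beta$. We keep only
their labels and pass to the next functional.

Each round keeps at least $\sqrt{n'}/2$ labels. So at least $n^{1/8}/4$ labels
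are left after any of the three rounds. Since this number exceeds $10^5Q$,
Lemma~\ref{lem-volume} shows that Case 3 cannot occur three times. Thus we
stop in Case 1 or Case 2.
\qed

\section{The main result}

We first bound the number of heavy labels in an arbitrary system. The bounds
for tilings then follow by choosing suitable weights.

\begin{thm}\label{thm-heavy}
Every system has at most $(6000/\e)^{2560}$ labels that are $\e$-heavy.
\end{thm}

\pf We have $8Q=16\cdot24000^4/\e^5\le(6000/\e)^5$. So it suffices to derive a
contradiction from the assumption that the number $n$ of heavy labels
satisfies
\[
n>(8Q)^{512}.
\]

Apply Lemma~\ref{lem-select} to get a functional $p$ and a function $\lambda$.
Since $w_p(A)>w_p(B)$, the polyhedron $A$ is not a translate of $B$. Apply the
symmetric version of the lemma to the resulting labels, to get a functional
$g$ and a function $\lambda'$. Both applications are legitimate, since
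$n^{1/64}/8>8^7Q>10^5Q$, and at least $n^{1/64}/8$ labels remain.

Choose $e\ne0$ with $p(e)=g(e)=0$. Replacing $e$ by $-e$ if necessary, we keep
at least $n^{1/64}/16$ labels $u$ with $\langle u,e\rangle\ge0$. Define $\tau$
by \eqref{depth}.

We next check that $\tau$ is almost constant on $U_u-V_u$ for each such label.
Let $t,t'\in U_u-V_u$. Since $DS_u=DF_u+DG_u$, Lemma~\ref{lem-cell} gives
\[
t+\kappa DS_u\subseteq S_u,\qquad t'-t\in\eta DS_u.
\]
Thus $t$ lies in the relative interior of $S_u$. Together with
$\langle u,e\rangle\ge0$, this implies $\tau(t)>0$. Moreover,
$t+200(t'-t)\in K$. As $\tau$ is concave and nonnegative,
\begin{equation}\label{tau-const}
\tau(t')\ge\tfrac{199}{200}\,\tau(t).
\end{equation}
Let $\tau_u>0$ be the value of $\tau$ at one fixed point of $U_u-V_u$.

List the remaining labels in weakly increasing order of $\lambda$. By two
applications of (F2), there is a subsequence with at least $n^{1/256}/2$ terms
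along which both $\lambda'(u)$ and $\tau_u$ are weakly monotone. Consider the
integers
\[
d(u)=\lfloor\log_{3/2}\tau_u\rfloor.
\]
Among $n'$ integers, either $\sqrt{n'}$ are equal, or $\sqrt{n'}/2$ are
distinct and have the same parity. So we can pass to a further subsequence
$u_1,\ldots,u_m$ with
\[
m\ge n^{1/512}/4>2Q,
\]
on which the integers $d(u)$ are either all equal or pairwise at least $2$
apart. Let $i<j<k$. In the first case,
$\tau_{u_j}\le\frac32\min\{\tau_{u_i},\tau_{u_k}\}$. In the second case,
monotonicity gives $\tau_{u_j}\le\frac23\max\{\tau_{u_i},\tau_{u_k}\}$. In
both cases,
\begin{equation}\label{tau-mid}
\tau_{u_j}\le\tfrac34\bigl(\tau_{u_i}+\tau_{u_k}\bigr).
\end{equation}

By Lemma~\ref{lem-walk}, there are $i<j<k$ and admissible contacts with labels
$u_i,u_j,u_k$ whose vectors satisfy $t_1-t_2+t_3\notin\inte K$. On the other
hand, these contacts satisfy the hypotheses of Lemma~\ref{lem-overlap}.
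Indeed, (i) and (ii) hold because $\lambda$ and $\lambda'$ are monotone along
the sequence. Condition (iii) follows from \eqref{tau-const} and
\eqref{tau-mid}, since
\[
\tfrac34\bigl(\tfrac{200}{199}\bigr)^2<\tfrac9{10}.
\]
Hence $t_1-t_2+t_3\in\inte K$, a contradiction.
\qed

Now let $\T$ be a tiling of $\R^3$ by congruent copies of finitely many
polyhedra, and let $\Delta$ be their largest diameter. We use the weights
\begin{equation}\label{weight}
\omega(T)=2^{-\operatorname{dist}(0,T)/\Delta}.
\end{equation}
The number of tiles within distance $\rho\ge1$ of the origin is $O(\rho^3)$.
So the tiling is locally finite, and the weights have finite sum. The weights
of two tiles that meet differ by a factor of at most $2$.

Let $F$ be a face of a tile $T$. Almost every point $z\in F$ lies on no edge
of a tile, and on no face of a tile that is not parallel to $F$. By local
finiteness, such a point belongs to a second tile $T'$. It must lie in the
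relative interior of a face of $T'$ whose outer normal is opposite to that of
$F$. Thus $F$ is covered, up to a set of area zero, by faces with the opposite
normal.

We can now prove the theorem announced in the introduction.

\begin{thm}\label{main}
Suppose that $\R^3$ is tiled by translates of the convex polyhedra
$P_1,\ldots,P_h$, each of which is used at least once. Then each $P_i$ has at
most $(12000\,h)^{2562}$ faces.
\end{thm}

\pf We may assume that no two of the $P_i$ are translates. Let $\T_i$ be the
family of tiles that are translates of $P_i$, and let $W_i>0$ be its total
weight under \eqref{weight}. For a unit vector $u$, let $f_i(u)$ be the area
of the face of $P_i$ with outer normal $u$, or $0$ if there is no such face.
Each ordered pair $(i,j)$ defines a system with
\[
A=P_i,\quad B=P_j,\quad\A=\T_i,\quad\B=\T_j,
\]
in which all frames are the identity. Denote its measures by $\sigma^{ij}_u$,
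and put $\sigma^{ij}_u=0$ if $u$ is not a label of this system.

Let $\{v,-v\}$ be a pair of unit vectors that contains an outer normal of some
face of some $P_i$. Choose $i$ and $u\in\{v,-v\}$ so that $W_if_i(u)$ is as
large as possible. For each $T\in\T_i$, the face with normal $u$ is covered
almost everywhere by faces with normal $-u$, and these belong to tiles of
weight at least $\omega(T)/2$. Therefore
\[
\sum_{j=1}^h\|\sigma^{ij}_u\|\ge\tfrac12\,W_if_i(u).
\]
By the choice of $i$ and $u$, there is an index $j$ with
\[
\|\sigma^{ij}_u\|\ge\frac{W_if_i(u)}{2h}\ge\frac{W_jf_j(-u)}{2h}.
\]
So $u$ is a $1/(2h)$-heavy label in one of the $h^2$ systems. By
Theorem~\ref{thm-heavy}, there are at most $h^2(12000\,h)^{2560}$ pairs
$\{v,-v\}$. Each pair accounts for at most two faces of a given $P_i$, and the
bound follows.
\qed

\begin{cor}\label{cor-aspects}
A space-filler that admits a tiling with at most $h$ aspects has at most
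$(12000\,h)^{2562}$ faces. In particular, for each $h$, such space-fillers
have only finitely many combinatorial types.
\end{cor}

For example, one absolute bound covers all tilings by copies $LP+x$ in which
the maps $L$ lie in a crystallographic point group or in the icosahedral
group, whatever the translations $x$ may be. In Theorem~\ref{main} itself, the
bound must grow at least linearly with $h$. Indeed, one can cut $h-1$ convex
pieces successively from a cube, so as to leave a polyhedron with more than
$h$ faces, and repeat this dissection along the cubic lattice.

For face-to-face tilings, only the orientations of adjacent tiles relative to
each other matter.

\begin{thm}\label{thm-relative}
Let $\T$ be a face-to-face tiling of $\R^3$ by copies $T=L_T(P+x_T)$ of a
convex polyhedron $P$, where each $L_T$ is orthogonal. Suppose that
$L_T^{-1}L_{T'}$ takes at most $r$ values as $(T,T')$ runs over the pairs of
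tiles that share a face. Then $P$ has at most $(12000\,r)^{2561}$ faces.
\end{thm}

\pf Use the weights \eqref{weight}, and let $W$ be their sum. Each of the at
most $r$ values $R$ defines a system with
\[
A=P,\quad B=RP,\quad\A=\B=\T.
\]
Here a tile $T$ has the frame $L_T$ as a member of $\A$, and the frame
$L_TR^{-1}$ as a member of $\B$. Thus $T\in\A$ and $T'\in\B$ have the same
frame exactly when $L_T^{-1}L_{T'}=R$.

Let $F$ be a face of $P$, with outer normal $u$. Each tile $T$ shares its face
$L_T(F+x_T)$ with one other tile $T'$. For some $R$, the tiles $T$ with
$L_T^{-1}L_{T'}=R$ have total weight at least $W/r$. In the system defined by
this $R$, the vector $u$ is a label, the face $G_u$ is a translate of
$F_u=F$, and
\[
\|\sigma_u\|\ge\frac{W|F|}{2r}.
\]
Since $W_A=W_B=W$, the label $u$ is $1/(2r)$-heavy. By
Theorem~\ref{thm-heavy}, the polyhedron $P$ has at most
$r(12000\,r)^{2560}$ faces.
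\qed

Two questions remain. The first is whether the dependence on $h$ and $r$ can
be removed for tilings by a single polyhedron. Theorem~\ref{thm-heavy} is a
statement about packings, and packings alone give no absolute bound: Erickson
and Kim~\cite{EK03} arranged congruent convex polyhedra along a helix so that
each touches the others along arbitrarily many faces. The second is whether
Theorem~\ref{main} extends to higher dimensions. Our proof of
Lemma~\ref{lem-overlap} uses the fact that the common kernel of two
independent functionals is a line.

\begin{thebibliography}{99}

\bibitem{Del61}
B. N. Delone, Proof of the fundamental theorem in the theory of stereohedra,
Soviet Math. Dokl. 2 (1961), 812--815.

\bibitem{DDH98}
N. P. Dolbilin, A. W. M. Dress and D. H. Huson, Two finiteness theorems for
periodic tilings of $d$-dimensional Euclidean space, Discrete Comput. Geom. 20
(1998), 143--153.

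\bibitem{Eng81}
P. Engel, \"Uber Wirkungsbereichsteilungen von kubischer Symmetrie,
Z. Kristallogr. 154 (1981), 199--215.

\bibitem{ES35}
P. Erd\H os and G. Szekeres, A combinatorial problem in geometry, Compositio
Math. 2 (1935), 463--470.

\bibitem{EK03}
J. Erickson and S. Kim, Arbitrarily large neighborly families of congruent
symmetric convex $3$-polytopes, in: Discrete Geometry, Marcel Dekker, 2003;
see also arXiv:math/0106095.

\bibitem{Fur90}
Z. F\"uredi, The maximum number of unit distances in a convex $n$-gon,
J. Combin. Theory Ser. A 55 (1990), 316--320.

\bibitem{GK73}
R. L. Graham and D. J. Kleitman, Increasing paths in edge ordered graphs,
Period. Math. Hungar. 3 (1973), 141--148.

\bibitem{GS80}
B. Gr\"unbaum and G. C. Shephard, Tilings with congruent tiles, Bull. Amer.
Math. Soc. (N.S.) 3 (1980), 951--973.

\bibitem{Mac52}
A. M. Macbeath, A theorem on non-homogeneous lattices, Ann. of Math. 56
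(1952), 269--293.

\bibitem{McM80}
P. McMullen, Convex bodies which tile space by translation, Mathematika 27
(1980), 113--121.

\bibitem{Min97}
H. Minkowski, Allgemeine Lehrs\"atze \"uber die convexen Polyeder, Nachr. Ges.
Wiss. G\"ottingen (1897), 198--219.

\bibitem{Rao17}
M. Rao, Exhaustive search of convex pentagons which tile the plane,
arXiv:1708.00274.

\bibitem{Rei18}
K. Reinhardt, \"Uber die Zerlegung der Ebene in Polygone, Dissertation,
Universit\"at Frankfurt, 1918.

\bibitem{SS07}
P. Sabariego and F. Santos, On the number of facets of three-dimensional
Dirichlet stereohedra IV: quarter cubic groups, arXiv:0708.2114.

\bibitem{SZ11}
M. W. Schmitt and G. M. Ziegler, Ten problems in geometry, preprint, Freie
Universit\"at Berlin, 2011.

\bibitem{Tar97}
A. S. Tarasov, Complexity of convex stereohedra, Math. Notes 61 (1997),
668--671.

\bibitem{Ven54}
B. A. Venkov, On a class of Euclidean polyhedra (in Russian), Vestnik
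Leningrad. Univ. 9 (1954), 11--31.

\bibitem{Wang11a}
D. G. L. Wang, On universal tilers, arXiv:1109.0813.

\bibitem{Wang11b}
D. G. L. Wang, Determining all universal tilers, arXiv:1110.1715.

\end{thebibliography}

\end{document}
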